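\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{A capacity criterion for grids with dense values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shapira proved that a nondegenerate function has dense values on almost every translate of a lattice, provided the orbit of the lattice under the invariance group of the function does not diverge. For algebraic invariance groups we replace nondivergence by the positivity of a capacity, defined by counting vectors of the dual lattice. When the capacity vanishes, almost every translate escapes to infinity. For diagonal groups of any rank, and for every lattice, we determine the closure of the set swept by almost every translate. We also extend Shapira's theorem from subtori to submanifolds, and answer three questions of Moshchevitin, Rao and Shapira on badly approximable targets.
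\end{abstract}
\maketitle

\section{Introduction}

Let $F:\R^d\to\R$ be continuous and let $x$ be a lattice. Are the values of $F$ on a random translate of $x$ dense in the image of $F$? The main theorem of \cite{Sh} says that they are, if $F$ is nondegenerate and the orbit of $x$ under the linear symmetries of $F$ does not diverge. Over divergent orbits both answers occur. To our knowledge, the borderline has been located in two settings: for the product of the coordinates, where divergent orbits are classified \cite{Sh,TW}, and for small values in the rank one problem of approximation by a fixed matrix, in recent work of Kim and Neckrasov \cite{KN}.

We give a criterion which applies to every algebraic symmetry group and every lattice. The results are stated in \S\ref{results} and applied to inhomogeneous approximations in \S\ref{applications}. They rest on three lemmas, proved in \S\ref{tools}. The first of these estimates, up to a constant factor, the probability that a random translate of a lattice meets a union of centered boxes.

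\subsection{Basic notions}
Let $d\ge2$ and $G=\SL_d(\R)$. Let $X_d$ be the space of unimodular lattices in $\R^d$, let $Y_d$ be the space of their translates, called \emph{grids}, and let $\pi:Y_d\to X_d$ be the natural projection, which is proper. The grids of $x\in X_d$ form the torus $\pi^{-1}(x)=\R^d/x$. The phrase ``almost every grid'' refers to its Haar probability measure $\lambda$.

Following \cite{Sh}, a grid $y$ is \emph{DV} if its value set $V_F(y)=\{F(v):v\in y\}$ is dense in $F(\R^d)$. The function $F$, always assumed continuous, is \emph{nondegenerate} if $F(z+V)=F(\R^d)$ for every grid $z$ and every subspace $V\ne\{0\}$.

We write $|\cdot|$ for the supremum norm, $B_r=\{v:|v|<r\}$, $x^*$ for the lattice dual to $x$, and $h^*$ for the inverse transpose of $h\in G$. For $\xi\in x^*$ and $y=x+w$ put $\xi(y)=\xi\cdot w\in\R/\Z$. Then
\begin{equation}\label{pairing}
h^*\xi\cdot v\equiv\xi(y)\pmod 1\qquad\text{for all }v\in hy.
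\end{equation}

\subsection{The invariance group}
The invariance group $H_F$ is the identity component of $\{g\in G:F\circ g=F\}$. For a subgroup $H<G$, the \emph{sweep} of a grid $y$ is
$$S_H(y)=\overline{\textstyle\bigcup_{h\in H}hy}\subset\R^d.$$
If $F$ is $H$-invariant then $F(S_H(y))\subset\overline{V_F(y)}$; this is a form of the Inheritance lemma of \cite{Sh}. Call a subset of $\R^d$ \emph{rich} if it contains $z+V$ for some grid $z$ and some subspace $V\neq\{0\}$. A grid with a rich sweep is thus DV for every nondegenerate $H$-invariant function.

At the other extreme, $y$ \emph{escapes} under $H$ if $\{h\in H:hy\cap B_r\ne\emptyset\}$ is bounded for every $r$. In this case
\begin{equation}\label{finite}
y\cap HB_r\ \text{ is finite for every }r.
\end{equation}

\begin{definition}
A closed subgroup $H<G$ is \emph{tame} if it contains a nontrivial unipotent element, or if $H=KT$, where $K$ is a compact subgroup and $T$ is a closed connected subgroup diagonalizable over $\R$.
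\end{definition}

The identity component of a real algebraic group is tame, because such a group without unipotent elements is reductive and has a compact semisimple part. So $H_F$ is tame for every polynomial $F$, and in all the examples of \cite{Sh}.

\subsection{Capacity}
For $x\in X_d$ and $g,h\in G$ let
$$N_x(g,h)=\#\{\xi\in x^*:|g^*\xi|\le1,\ |h^*\xi|\le1\},\qquad \alpha(x)=\#\{\xi\in x^*:|\xi|\le1\}.$$
The \emph{energy} of a finitely supported probability measure $\nu$ on $G$ is
\begin{equation}\label{energy}
I_x(\nu)=\sum_{g,h}\nu(g)\nu(h)N_x(g,h)=\sum_{\xi\in x^*}\nu\big(\{h:|h^*\xi|\le1\}\big)^2 .
\end{equation}

\begin{definition}
The \emph{capacity} of $D\subset G$ is $\cp_x(D)=\sup 1/I_x(\nu)$, the supremum being over all such $\nu$ supported in $D$, with $\cp_x(\emptyset)=0$. The \emph{capacity at infinity} of $H$ is
$$\cp_x^\infty(H)=\lim_{n\to\infty}\cp_x(\{h\in H:\|h\|>n\}).$$
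\end{definition}

We have $\cp_x(\{h\})=1/\alpha(hx)$, and $\alpha$ is bounded on compact sets. Hence $\cp^\infty_x(H)>0$ whenever the orbit $Hx$ is nondivergent, that is, whenever $h_nx$ converges for some $h_n\to\infty$ in $H$.

\section{Examples and results}\label{results}

\subsection{Main theorem}
We begin with the form of our result that is closest to \cite[Theorem 2.1]{Sh}, where the orbit is assumed to be nondivergent.

\begin{theorem}\label{simple}
Let $H<G$ be tame and let $x\in X_d$ be any lattice.
\begin{enumerate}
\item If $\cp_x^\infty(H)>0$, then almost every grid of $x$ does not escape and has a rich sweep. In particular, it is DV for every nondegenerate $H$-invariant function.
\item If $\cp_x^\infty(H)=0$, then almost every grid of $x$ escapes.
\end{enumerate}
\end{theorem}

By \eqref{finite}, in case (2) almost every grid has only finitely many values in any interval $I$ such that $F^{-1}(I)\subset HB_r$ for some $r$. For functions with no such interval, (2) does not exclude dense values arising for reasons unrelated to $H$. We do not know whether tameness can be dropped.

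Behind Theorem \ref{simple} lies an exact formula for the sweep. Let $T<G$ be a closed connected group of diagonal matrices $h=\diag(h_1,\dots,h_d)$. For a sign vector $\sigma\in\{+,0,-\}^d$, let $E^+_\sigma,E^0_\sigma,E^-_\sigma$ be the spans of the standard basis vectors $e_i$ with $\sigma_i=+,0,-$ respectively. For $R>1$, let $D_\sigma(R)$ be the set of $h\in T$ such that
$$h_i\ge R\ \text{ if }\sigma_i=+,\qquad h_i=1\ \text{ if }\sigma_i=0,\qquad h_i\le 1/R\ \text{ if }\sigma_i=-.$$
Say that $\sigma$ is \emph{active} for $x$ if $\inf_R\cp_x(D_\sigma(R))>0$. For a grid $y$ put
$$Z_\sigma(y)=E^+_\sigma+E^-_\sigma+\big(E^0_\sigma\cap\overline{y+E^-_\sigma}\big).$$
The vector $\sigma=0$ is always active, and $Z_0(y)=y$. The following is our main result.

\begin{theorem}\label{main}
Let $T<G$ be a closed connected diagonal group and let $x\in X_d$ be any lattice. For almost every grid $y$ of $x$,
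$$S_T(y)=\bigcup_{\sigma\text{ active}}TZ_\sigma(y).$$
Moreover, if $\sigma\ne0$ is active, then $Z_\sigma(y)\supset z+E^+_\sigma+E^-_\sigma$ for some grid $z$.
\end{theorem}

The full main theorem of \cite{Sh} concerns cosets of subtori. We extend it to submanifolds, with no rationality assumption and no restriction on the group. Let $M\subset\R^d$ be a $C^1$ submanifold of positive dimension, with tangent spaces $M_p$. Say that $M$ \emph{spans} a subspace $U$ if it lies in a translate of $U$, and $\{p:M_p\subset U'\}$ is null in $M$ for every proper subspace $U'$ of $U$. A connected real analytic submanifold spans the direction space of its affine hull.

\begin{theorem}\label{manifolds}
Let $H<G$ be any subgroup, let $x\in X_d$, and let $M$ span $U$. Suppose there are $h_n\in H$ such that $h_nx$ converges and the restrictions $h_n|_U$ are unbounded. Then $S_H(x+p)$ is rich for almost every $p\in M$.
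\end{theorem}

Theorem 2.2 of \cite{Sh} is the case $M=w+U$, with $U$ spanned by vectors of $x$. Its hypothesis is that $\{\epsilon_nh_n|_U\}$ is infinite for every sequence $\epsilon_n\in G$ tending to the identity. This forces $h_n|_U$ to be unbounded: choose $\epsilon_n$ with $\epsilon_nh_nx=\lim h_nx$, and consider the images of a basis of $U\cap x$.

These three theorems, and the next one, are proved in \S\ref{proofs}.

\subsection{Rank one}\label{rankone}
For one-parameter groups without zero weights, the capacity condition reduces to an integral test.

\begin{theorem}\label{integral}
Let $T=\{h_t\}_{t\in\R}<G$, where $h_t=\diag(e^{w_1t},\dots,e^{w_dt})$ and all $w_i\ne0$. If
\begin{equation}\label{test}
\int_{\R}\frac{dt}{\alpha(h_tx)}=\infty,
\end{equation}
then $S_T(y)=\R^d$ for almost every grid $y$ of $x$, so that $y$ is DV for every $T$-invariant function. Otherwise almost every grid of $x$ escapes.
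\end{theorem}

The classical case is $d=n+m$ and $a_{n,m}(t)=\diag(e^{mt}I_n,e^{-nt}I_m)$. For a real $n\times m$ matrix $A$ let
\begin{gather*}
x_A=\{(Aq+p,q):p\in\Z^n,\ q\in\Z^m\},\\
\Bad_A=\Big\{\eta\in\R^n:\liminf_{q\in\Z^m,\ q\to\infty}\|q\|_2^m\langle Aq+\eta\rangle^n>0\Big\},
\end{gather*}
where $\langle\cdot\rangle$ is the Euclidean distance to $\Z^n$. By \cite[Theorem 2.14]{Da}, $A$ is singular if and only if $a_{n,m}(t)x_A$ diverges as $t\to+\infty$. After partial results in \cite{Sh,K,MRS}, Kim and Neckrasov \cite[Proposition 2.2]{KN} proved that $\Bad_A$ is null exactly when a series equivalent to the integral in \eqref{test} diverges. So in this case the test is theirs. Theorem \ref{integral} treats general weights and gives density of the whole sweep.

\begin{example}
Theorem \ref{simple} applies in cases where the theorem of \cite{Sh} does not. Let $F(v)=v_1v_2(v_1^2-v_2^2)v_3^2$. The group $H_F$ preserves each linear factor up to a scalar, so $H_F=\{a_{2,1}(t)\}$. On every grid $F$ is unbounded above and below, and on every line it has a zero. Hence $F$ is nondegenerate.

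By \cite{MRS}, there are singular $\theta\in\R^2$ for which $\Bad_\theta$ is null. The orbit $H_Fx_\theta$ then diverges. However, almost every grid of $x_\theta$ has infinitely many points in $\{(v_1^2+v_2^2)|v_3|<1\}\subset H_FB_1$, and so does not escape. Thus $\cp^\infty_{x_\theta}(H_F)>0$, and almost every grid of $x_\theta$ is DV.
\end{example}

One might hope that divergence of $\int_H\alpha(hx)^{-1}dh$ is the right condition in general. This fails as soon as a zero weight is allowed.

\begin{example}\label{zeroweight}
Let $h_t=\diag(e^t,1,e^{-t})$. We construct $x\in X_3$ which satisfies \eqref{test} although almost all of its grids escape. The method is that of Khintchine's construction of singular vectors \cite{Kh}.

Fix an irrational $\beta$. For $\theta\in\R^2$ let $x(\theta)$ be the lattice whose dual consists of the vectors
$$\xi_k(\theta)=(a,\ a\beta+b,\ a\theta_1+b\theta_2+c),\qquad k=(a,b,c)\in\Z^3.$$
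Since $\alpha$ is upper semicontinuous, Fatou's lemma shows that $J(\theta)=\int_0^\infty dt/\alpha(h_tx(\theta))$ is lower semicontinuous. For $a\ne0$ let $\ell_k$ be the line $a\theta_1+b\theta_2+c=0$.

We claim that $J(\theta)=\infty$ if $\theta$ lies on $\ell_k$ and on no other rational line. Write $\xi_k(\theta)=(a,\delta,0)$, where $\delta\neq 0$. The map $\Pi(\zeta)=(\zeta_1-a\zeta_2/\delta,\ \zeta_3)$ has kernel $\R\xi_k(\theta)$. It sends $x(\theta)^*$ onto a planar lattice with no nonzero vector on the first axis. Such a lattice does not diverge under $\diag(e^{-t},e^t)$ as $t\to+\infty$. For large $t$ we have $|\diag(e^{-t},e^t)\Pi\zeta|\le2|h_t^*\zeta|$, and always $|h_t^*\xi_k(\theta)|\ge|\delta|$. By Mahler's criterion, $h_tx(\theta)$ returns to a compact set at arbitrarily large times. The claim follows.

We now choose $k_j=(a_j,b_j,c_j)$, times $t_j$, and bounded open sets $O_j\subset\R^2$ such that:
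\begin{enumerate}
\item $a_j\ne0$, $\max(e^{-t_j}|a_j|,|a_j\beta+b_j|)<2^{-j}$, and $O_j$ meets $\ell_{k_j}$;
\item $t_{j+1}>t_j+1$, $\overline{O_{j+1}}\subset O_j$, and every $\theta\in O_{j+1}$ satisfies $J(\theta)>j$ and $|h_t^*\xi_{k_j}(\theta)|<2^{-j}$ for $t_j\le t\le t_{j+1}$.
\end{enumerate}
Start with any choice satisfying (1). At stage $j$, the claim shows that the open set $O_j\cap\{J>j\}$ contains a segment of $\ell_{k_j}$. Its direction is $(b_j,-a_j)$. Take integers $a,b$ with $|a\beta+b|<2^{-j-1}$ and $a$ large. Then
$$ab_j-ba_j=a(a_j\beta+b_j)-a_j(a\beta+b)$$
is large in absolute value, so $a\theta_1+b\theta_2$ takes an integer value $-c$ at some point $\theta'$ of the segment. Put $k_{j+1}=(a,b,c)$, take $t_{j+1}$ large, and then let $O_{j+1}$ be a small neighborhood of $\theta'$.

Let $\theta\in\bigcap O_j$, so that $J(\theta)=\infty$, and let $y$ be a grid of $x(\theta)$. If $h_ty$ meets $B_r$ for some $t\in[t_j,t_{j+1}]$, then by \eqref{pairing} the value of $\xi_{k_j}(\theta)$ at $y$ is within $3r2^{-j}$ of $0$. By the Borel--Cantelli lemma, this almost surely happens for finitely many $j$. As $t\to-\infty$, apply \eqref{pairing} to $\xi=(0,0,1)$, for which $h_t^*\xi\to0$ and $\xi(y)\ne0$ almost surely. Thus almost every grid escapes.
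\end{example}

\subsection{Products of norms}
Write $\R^d=\R^{d_1}\oplus\dots\oplus\R^{d_s}$ with $s\ge2$, and let
$$P(v_1,\dots,v_s)=\prod_{i=1}^s\|v_i\|_2^{d_i}.$$
Let $T<G$ be the group of matrices acting by a positive scalar on each summand. The cases $s=2$ and $s=d$ correspond to the two settings mentioned in the introduction. For $2<s<d$ the group has higher rank but is not the full diagonal group.

If $d_1\ge2$, say, then $P$ is degenerate, since $P\ge 2^{-d}$ on $(\frac12+\Z)^d+\R e_1$. (See \cite{MRS} for the correction of the statements in \cite{Sh} about $s=2$.) Nevertheless, Theorem \ref{main} gives a complete answer.

\begin{theorem}\label{norms}
Let $x\in X_d$. If $\cp_x^\infty(T)>0$, then $V_P(y)$ is dense in $[0,\infty)$ for almost every grid $y$ of $x$. If $\cp_x^\infty(T)=0$, then $V_P(y)$ is closed and discrete for almost every grid $y$ of $x$.
\end{theorem}

\begin{proof}
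In the first case some $\sigma\ne0$ is active, as shown in the proof of Theorem \ref{simple}. So almost surely $S_T(y)\supset z+V$, where $z$ is a grid and $V$ is a nonzero sum of summands $\R^{d_i}$. Choose $v\in z$ with all $v_i\ne0$. Then $P(v+V)=[0,\infty)$. In the second case use Theorem \ref{simple}(2), \eqref{finite}, and the inclusion $\{P<r^d\}\subset TB_r$.
\end{proof}

\section{Applications}\label{applications}

We keep the notation of \S\ref{rankone}. Let $\cL_A(\eta)$ be the set of finite limit points of $\|q\|_2^m\langle Aq+\eta\rangle^n$ as $q\to\infty$ in $\Z^m$. Thus $\eta\in\Bad_A$ if and only if $0\notin\cL_A(\eta)$. Suppose that $t_k\to+\infty$ and $a_{n,m}(t_k)(x_A+(\eta,0))\to z$. Then
\begin{equation}\label{limitvalue}
(u,u')\in z,\quad 0\ne u'\in\R^m\quad\Longrightarrow\quad\|u\|_2^n\|u'\|_2^m\in\cL_A(\eta).
\end{equation}
Indeed, if $a_{n,m}(t_k)(Aq_k+p_k+\eta,q_k)\to(u,u')$, then $q_k\to\infty$ and $Aq_k+p_k+\eta\to0$.

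\subsection{Targets on manifolds}
Beresnevich, Simmons and Velani \cite{BSV} proved that for nonsingular $A$ the set $\Bad_A$ is null on every nondegenerate analytic manifold; see \cite{Z} for the smooth case. The Sliding lemma (Lemma \ref{sliding}) gives every value, and not only zero.

\begin{corollary}\label{curves}
If $A$ is nonsingular and $M\subset\R^n$ spans $\R^n$, then $\cL_A(\eta)=[0,\infty)$ for almost every $\eta\in M$.
\end{corollary}

\begin{proof}
Identify $\R^n$ with $\R^n\times\{0\}$. Choose $t_k\to+\infty$ with $a_{n,m}(t_k)x_A\to x'$, and let $\omega(\eta)\ne\emptyset$ be the set of limit points of $a_{n,m}(t_k)(x_A+\eta)$. The translations preserving $\omega(\eta)$ form a closed group containing $x'$. Its identity component $W_\eta$ is therefore one of the countably many subspaces spanned by vectors of $x'$. By Lemma \ref{sliding}, $W_\eta\supset M_\eta$ for almost every $\eta$. Since $M$ spans $\R^n$, it follows that $W_\eta\supset\R^n$ for almost every $\eta$. Now apply \eqref{limitvalue}.
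\end{proof}

\subsection{Targets on cosets of subtori}
Moshchevitin, Rao and Shapira constructed nonsingular $\theta\in\R^n$, $n\ge3$, for which $\Bad_\theta$ contains a coset of a subtorus of codimension two. Let $\mu$ denote the uniform probability measure on a coset of a subtorus of $\R^n/\Z^n$. They asked the following questions \cite[\S\S1.2--1.3]{MRS}.
\begin{enumerate}
\item Can $\mu(\Bad_A)>0$ for nonsingular $A$ and a coset of codimension one, in particular for a vector in $\R^2$?
\item Can $\mu(\Bad_A)>0$ for nonsingular $A$ and a one-dimensional coset not contained in $\Bad_A$?
\item Is $\mu(\Bad_A)$ always $0$ or $1$?
\end{enumerate}
The answers are yes, yes and no.

\begin{theorem}\label{cosets}
There is a nonsingular $\theta\in\R^2$ with the following property. For every nonempty closed $C\subset\R/\Z$ there is $\eta_2\in\R$ such that $(\eta_1,\eta_2)\in\Bad_\theta$ for all $\eta_1\notin C$, while $\cL_\theta(\eta_1,\eta_2)=[0,\infty)$ for almost all $\eta_1\in C$. In particular, the measure of $\Bad_\theta$ on horizontal circles takes every value in $[0,1]$.
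\end{theorem}

\begin{proof}
\textbf{The vector.} Choose an irrational $\theta_2$ whose convergents $p_j/q_j$ satisfy $q_1\ge2$ and $q_{j+1}\ge q_j^4$. For $j\ge1$ put
$$\delta_j=q_j\theta_2-p_j,\quad R_j=q_{j+1}^{1/2},\quad c_j=\lfloor R_j/q_j\rfloor,\quad a_j=\sum_{i=1}^j c_iq_i .$$
Then $R_j\ge q_j^2$, $R_j^2|\delta_j|<1$, $R_j^2|\delta_j|\to1$, $a_j/R_j\to1$, and $|c_j\delta_j|\le q_j^{-3}$. Let $\theta_1=-\sum_{i\ge1}c_i\delta_i$. Then $\theta_1+a_j\theta_2\equiv\epsilon_j \pmod 1$, where $\epsilon_j=-\sum_{i>j}c_i\delta_i$ satisfies $|\epsilon_j|\le2q_{j+1}^{-3}$.

The lattice $x_\theta^*$ consists of the vectors $(k,\,l-k\cdot\theta)$ with $k\in\Z^2$, $l\in\Z$. It contains
$$\xi_j=(0,q_j,-\delta_j),\qquad \zeta_j=(1,a_j,-\epsilon_j),$$
and $\xi_j,\xi_{j+1},\zeta_j$ is a basis of it. Write $g_R=a_{2,1}(\log R)$, so that $g_R^*=\diag(R^{-1},R^{-1},R^2)$. For large $j$,
\begin{equation}\label{cover}
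|g_R^*\xi_j|\le1\ \text{ if } q_j\le R\le R_j,\qquad |g_R^*\zeta_j|\le2\ \text{ if } R_j\le R\le q_{j+1}.
\end{equation}
Moreover, with a suitable choice of signs,
\begin{equation}\label{limits}
\pm g_{R_j}^*\xi_j\to e_3,\qquad g_{R_j}^*\zeta_j\to e_2.
\end{equation}
The two vectors in \eqref{limits} are part of a basis of the unimodular lattice $g_{R_j}^*x_\theta^*$. Lattice points outside their plane are therefore at distance at least $1+o(1)$ from it. By Mahler's criterion $g_{R_j}x_\theta$ stays in a compact set, so $\theta$ is nonsingular.

\textbf{The circle.} Let $\tau_j$ be a sequence in $\R/\Z$ whose set of limit points is $C$. The sequence $(n_k)=(q_1,a_1,q_2,a_2,\dots)$ satisfies $n_{k+1}/n_k\to\infty$. Given any $b_k\in\R/\Z$, choose reals $s_k$ with $n_ks_k\equiv b_k$ and $|s_k-s_{k-1}|\le1/n_k$. Their limit $s$ satisfies $n_ks-b_k\to0$. Hence there is $\eta_2$ such that
$$q_j\eta_2\to\tfrac12,\qquad a_j\eta_2+\tau_j\to0\qquad\text{in }\R/\Z.$$
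For $\eta=(\eta_1,\eta_2)$ and $y=x_\theta+(\eta,0)$ we obtain $\xi_j(y)\to\frac12$ and $\zeta_j(y)=\eta_1-\tau_j+o(1)$.

\textbf{Points outside $C$.} If $\eta_1\notin C$, both $\xi_j(y)$ and $\zeta_j(y)$ are eventually bounded away from $0$. By \eqref{pairing} and \eqref{cover}, there is $c>0$ such that $g_Ry\cap B_c=\emptyset$ for all large $R$. Taking $R^2=2|q|/c$ gives $R\langle q\theta+\eta\rangle\ge c$. Thus $|q|\langle q\theta+\eta\rangle^2\ge c^3/2$ for all large $|q|$.

\textbf{Points of $C$.} By Lemma \ref{sliding}, for almost every $\eta_1$ the set of limit points of $g_{R_j}y$ is invariant under translation by $\R e_1$. Take such an $\eta_1$ in $C$. Along a subsequence $\zeta_j(y)\to0$ and $g_{R_j}y\to z$. By \eqref{pairing} and \eqref{limits}, every $v\in z$ has $v_2\in\Z$ and $v_3\in\frac12+\Z$. The vector $e_2$ is primitive in $\pi(z)^*$, being a limit of primitive vectors, so some $v\in z$ has $v_2=0$. Hence for every $s\in\R$, some limit point of $g_{R_j}y$ contains $(s,0,v_3)$. By \eqref{limitvalue}, $s^2|v_3|\in\cL_\theta(\eta)$ for all $s$.
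\end{proof}

\section{The Capacity, the Coset and the Sliding lemmas}\label{tools}

Throughout this section $x\in X_d$ is fixed. We start with two elementary estimates.

\begin{lemma}\label{counting}
Let $\Lambda\subset\R^d$ be a lattice, $Q$ a compact symmetric convex body, and $R\ge1$.
\begin{enumerate}
\item $\#(\Lambda\cap RQ)\le(4R+1)^d\,\#(\Lambda\cap Q)$.
\item If $\Lambda\cap Q\ne\{0\}$, then $\#(\Lambda\cap RQ)\ge\frac R4\,\#(\Lambda\cap Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the usual volume argument, $RQ$ is covered by at most $(4R+1)^d$ translates of $\frac12Q$. Differences of lattice points in one translate lie in $\Lambda\cap Q$. This gives (1). For (2), let $\xi\in\Lambda\cap Q$ be longest in the norm defined by $Q$. The sets $(\Lambda\cap Q)+3j\xi$, for integers $|j|\le(R-1)/3$, are disjoint subsets of $RQ$, and there are at least $R/4$ of them.
\end{proof}

By (1), a change of norm changes $N_x$ by a bounded factor. In particular, for $g\in G$, $\cp^\infty_x(H)>0$ if and only if $\cp^\infty_{gx}(gHg^{-1})>0$.

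Let $0\le\phi\in C_c^\infty(\R^d)$ and let $\nu$ be a finitely supported probability measure on $G$. Define a function on $\pi^{-1}(x)$ by
\begin{equation}\label{poisson}
f_\nu(y)=\sum_h\nu(h)\sum_{v\in hy}\phi(v)=\sum_{\xi\in x^*}\Big(\sum_h\nu(h)\widehat\phi(h^*\xi)\Big)e^{2\pi i\xi(y)},
\end{equation}
the second equality being Poisson summation. We claim that
\begin{equation}\label{second}
\|f_\nu\|_2^2\ll_\phi I_x(\nu).
\end{equation}
Indeed, for given $g,h$ put $\rho(\xi)=\max(|g^*\xi|,|h^*\xi|)$. Then
$$|\widehat\phi(g^*\xi)\widehat\phi(h^*\xi)|\ll_\phi(1+\rho(\xi))^{-d-1}.$$
By Lemma \ref{counting}(1), there are $\ll2^{jd}N_x(g,h)$ vectors $\xi\in x^*$ with $\rho(\xi)\le2^j$. So the sum of the left side over $\xi$ is $\ll_\phi N_x(g,h)$, and Parseval's identity gives \eqref{second}.

For $D\subset G$ and $r>0$, consider the open set
$$\Omega_r(D)=\{y\in\pi^{-1}(x):hy\cap B_r\ne\emptyset\text{ for some }h\in D\}.$$

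\begin{lemma}[Capacity lemma]\label{capacity}
With implied constants depending only on $d$ and $r$:
\begin{enumerate}
\item $\lambda(\Omega_r(D))\gg\cp_x(D)$ for every $D\subset G$;
\item $\lambda(\Omega_r(D))\ll\cp_x(D)$ for every set $D\subset G$ of diagonal matrices.
\end{enumerate}
\end{lemma}

Comparisons of hitting probabilities with capacities are classical in probability; see \cite{BPP}. A multiparameter maximal inequality is used for the upper bound in the work of Khoshnevisan and Shi on the Brownian sheet \cite{KS}, and we adapt that idea to the torus.

\begin{proof}
(1) Take $\phi$ supported in $B_r$ with $\int\phi=1$, and $\nu$ supported in $D$. Then $f_\nu$ has integral $1$ and vanishes outside $\Omega_r(D)$. By Cauchy--Schwarz and \eqref{second}, $1\ll\lambda(\Omega_r(D))I_x(\nu)$.

(2) For a continuous $f\ge0$ on $\pi^{-1}(x)$, let $\cM f(y)$ be the supremum of the averages of $v\mapsto f(y+v)$ over axis-parallel boxes centered at $0$. As in \cite{JMZ}, $\cM f\le\cM_1\cdots\cM_df$, where
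$$\cM_if(y)=\sup_{s>0}\frac1{2s}\int_{-s}^sf(y+te_i)\,dt.$$
By Wiener's dominated ergodic theorem \cite{W}, the maximal operator of a measure preserving flow is bounded on $L^2$ by an absolute constant. Hence $\|\cM f\|_2\ll\|f\|_2$.

The measure $\lambda(\Omega_r(D))$ is the supremum of the corresponding measures over finite subsets of $D$. So we may assume that $D$ is finite and nonempty. Partition $\Omega=\Omega_r(D)$ into Borel sets $\Omega_h\subset\Omega_r(\{h\})$, $h\in D$, and put $\nu(h)=\lambda(\Omega_h)/\lambda(\Omega)$.

Fix $\phi=\psi*\psi$, where $\psi\ge0$ is smooth, even, of integral $1$, and of sufficiently small support. Then $\phi$ is supported in $B_1$, $\widehat\phi\ge0$ everywhere, and $\widehat\phi\ge\frac12$ on $[-1,1]^d$. By \eqref{energy} and \eqref{poisson}, the function $f=f_\nu$ satisfies $I_x(\nu)\le4\|f\|_2^2$. On the other hand, unfolding one factor of $f^2$ gives
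$$\|f\|_2^2=\sum_h\nu(h)\int_{\R^d}\phi(v)f(x+h^{-1}v)\,dv.$$
Every $y\in\Omega_h$ has the form $x+h^{-1}v_0$ with $v_0\in B_r$. The integral corresponding to $h$ is therefore at most
$$\|\phi\|_\infty\int_{B_{r+1}}f(y+h^{-1}v)\,dv\ll\cM f(y),$$
because $h^{-1}B_{r+1}$ is a centered axis-parallel box. Averaging over $y\in\Omega_h$ and summing over $h$, we get
$$\|f\|_2^2\ll\frac1{\lambda(\Omega)}\int_\Omega\cM f\,d\lambda\ll\lambda(\Omega)^{-1/2}\|f\|_2.$$
Thus $\lambda(\Omega)\ll\|f\|_2^{-2}\le4/I_x(\nu)\le4\cp_x(D)$.
\end{proof}

The next lemma takes the place of the Coset lemma of \cite{Sh}. As there, we follow the characters of the torus to their limits. Here the lattices $hx$ need not accumulate, and the compactness comes from the energy bound instead.

\begin{lemma}[Coset lemma]\label{coset}
Let $T$ be as in Theorem \ref{main} and let $\sigma\ne0$ be active for $x$. For every grid $y$ of $x$ there is a grid $z$ with $Z_\sigma(y)\supset z+E_\sigma^++E_\sigma^-$. For almost every $y$, $Z_\sigma(y)\subset S_T(y)$.
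\end{lemma}

\begin{proof}
Let $\Xi=\{\xi\in x^*:\xi\perp E^-_\sigma\}$, and write $\xi^0$ for the orthogonal projection of $\xi$ to $E^0_\sigma$. By duality for closed subgroups, $\overline{y+E_\sigma^-}$ is defined by the congruences $\xi\cdot v\equiv\xi(y)$, $\xi\in\Xi$. Therefore
\begin{equation}\label{Z}
Z_\sigma(y)=\{v\in\R^d:\xi^0\cdot v\equiv\xi(y)\text{ for all }\xi\in\Xi\}.
\end{equation}
Choose $\nu_n$ supported in $D_\sigma(n)$ with $I_x(\nu_n)\le c<\infty$. For fixed $\xi\in x^*$, uniformly in $h\in D_\sigma(n)$ as $n\to\infty$,
\begin{equation}\label{characters}
h^*\xi\to\xi^0\ \text{ if }\xi\in\Xi,\qquad |h^*\xi|\to\infty\ \text{ if }\xi\notin\Xi.
\end{equation}
So each $\xi\in\Xi$ with $|\xi^0|<1$ contributes $1$ to the last sum in \eqref{energy} for all large $n$, and there are at most $c$ such vectors. It follows that $\xi\mapsto\xi^0$ is injective on $\Xi$ and that its image $\Xi^0$ is discrete.

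By \eqref{Z}, $Z_\sigma(y)$ is now a nonempty coset of the annihilator
$$\Lambda=\{v:\zeta\cdot v\in\Z\text{ for all }\zeta\in\Xi^0\}\supset E_\sigma^++E_\sigma^-.$$
As $\sigma\ne0$, the rank of $\Xi^0$ is less than $d$. Hence $\Xi^0$ lies in a unimodular lattice, whose dual lies in $\Lambda$. This proves the first assertion.

Let $O\subset\R^d$ be an open ball, and take $\phi$ with $\{\phi>0\}=O$. The functions $f_{\nu_n}$ are bounded in $L^2$ by \eqref{second}. By \eqref{poisson} and \eqref{characters}, their Fourier coefficients converge to those of the continuous function
$$f(y)=\sum_{\xi\in\Xi}\widehat\phi(\xi^0)e^{2\pi i\xi(y)}=\int_{Z_\sigma(y)}\phi .$$
The last equality is Poisson summation for $\Lambda$, and the integral is taken with respect to a translate of a Haar measure of $\Lambda$. Thus $f_{\nu_n}\to f$ weakly in $L^2$.

All the $f_{\nu_n}$ vanish on the closed set $E=\{y:S_T(y)\cap O=\emptyset\}$, so $\int_Ef\,d\lambda=0$. This means that $Z_\sigma(y)\cap O=\emptyset$ for almost every $y\in E$. Letting $O$ run through a countable base of $\R^d$ proves the second assertion.
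\end{proof}

The last lemma is a density point argument in the spirit of Cassels' lemma on limsup sets \cite{C}.

\begin{lemma}[Sliding lemma]\label{sliding}
Let $M$ be a $C^1$ submanifold of a translate of a subspace $U$. Let $h_n\in G$ and $R_n\to\infty$, and suppose that $R_n^{-1}h_n|_U$ converges to a linear map $L$. Let $\omega(p)\subset Y_d$ be the set of limit points of $h_n(x+p)$. Then, for almost every $p\in M$, the set $\omega(p)$ is invariant under translation by $L(M_p)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a local parametrization of $M$, and put $y_n(s)=h_n(x+\gamma(s))$. For $O$ in a countable base of $Y_d$ and $k\ge1$, let
$$E_{O,k}=\{s:y_n(s)\notin O\text{ for all }n\ge k\}.$$
Almost every $s$ is a Lebesgue density point of each $E_{O,k}$ that contains it. Fix such an $s$ and let $p=\gamma(s)$.

Suppose that $z\in\omega(p)$ but $z'=z+L\gamma'(s)\tau\notin\omega(p)$ for some vector $\tau$. Then $s\in E_{O,k}$ for some $k$ and some $O\ni z'$. Since $s$ is a density point, there are $s_n\in E_{O,k}$ with $R_n(s_n-s)\to\tau$. It follows that
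$$h_n\big(\gamma(s_n)-\gamma(s)\big)=R_n^{-1}h_n\big(R_n(\gamma(s_n)-\gamma(s))\big)\to L\gamma'(s)\tau.$$
Along a subsequence on which $y_n(s)\to z$, we get $y_n(s_n)\to z'\in O$. This contradicts $s_n\in E_{O,k}$.
\end{proof}

\section{Proofs of Theorems \ref{simple}--\ref{integral}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
The inclusion $\supset$ and the last assertion follow from the Coset lemma. By Lemma \ref{capacity}(2), the set
$$\mathcal N=\bigcup_{\sigma\text{ not active}}\ \bigcup_{r=1}^\infty\ \bigcap_{R>1}\Omega_r(D_\sigma(R))$$
is null. The reverse inclusion therefore follows from the next statement.

\smallskip\noindent
$(*)$ \emph{Let $y\notin\mathcal N$, $g_n\in T$, $v_n\in y$, and suppose $g_nv_n\to u$. Then $u\in TZ_\sigma(y)$ for some active $\sigma$, which is nonzero if $g_n\to\infty$.}
\smallskip

Pass to a subsequence along which each diagonal entry of $g_n$ converges in $[0,\infty]$. Let $\sigma_i$ be $+$, $0$ or $-$ according as the $i$th limit is infinite, finite and positive, or zero. If $g_n\to\infty$ then $\sigma\ne0$.

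In logarithmic coordinates $T$ is a vector space, and its projection to the coordinates with $\sigma_i=0$ has a linear section over its image. So there is a convergent sequence $b_n\to b$ in $T$ which agrees with $g_n$ in these coordinates. Replacing $g_n$ by $b_n^{-1}g_n$ and $u$ by $b^{-1}u$, we may assume that, for every $R$, $g_n\in D_\sigma(R)$ for all large $n$. Since $y\notin\mathcal N$, the vector $\sigma$ is active.

Decompose $g_nv_n=u_n^++u_n^0+u_n^-$ according to $E_\sigma^+\oplus E_\sigma^0\oplus E_\sigma^-$. Then
$$v_n-g_n^{-1}u_n^-=g_n^{-1}u_n^++u_n^0\to u^0.$$
Hence $u^0\in\overline{y+E_\sigma^-}$, that is, $u\in Z_\sigma(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{manifolds}]
Pass to a subsequence for which $R_n=\|h_n|_U\|\to\infty$ and $R_n^{-1}h_n|_U\to L\ne0$. Since $M$ spans $U$, we have $L(M_p)\ne\{0\}$ for almost every $p$. Since $\pi$ is proper, $\omega(p)$ contains some grid $z$. Every grid in $\omega(p)$ is a subset of $S_H(x+p)$. By the Sliding lemma, $S_H(x+p)\supset z+L(M_p)$ for almost every $p$.
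\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
The grids of $x$ which do not escape under $H$ form the set
\begin{equation}\label{nonescape}
\bigcup_{r=1}^\infty\bigcap_{n=1}^\infty\Omega_r(\{h\in H:\|h\|>n\}).
\end{equation}
If $\cp_x^\infty(H)>0$, this set has positive measure by Lemma \ref{capacity}(1). It is mapped into itself by the ergodic endomorphism $x+w\mapsto x+2w$, so it has full measure.

Suppose that $H$ contains a nontrivial unipotent element $u$. By a theorem of Margulis \cite{M}, the sequence $u^nx$ has a convergent subsequence. So $\cp_x^\infty(H)>0$, and Theorem \ref{manifolds} with $M=\R^d$ completes the proof in this case.

Suppose now that $H=KT$. After a conjugation, $T$ is diagonal. Since $K$ is compact, a grid escapes under $H$ if and only if it escapes under $T$. If $\cp_x^\infty(H)>0$, some grid outside $\mathcal N$ does not escape under $T$, so by $(*)$ some $\sigma\ne0$ is active. Theorem \ref{main} then gives (1). If $\cp_x^\infty(H)=0$, then $\cp_x^\infty(T)=0$. By Lemma \ref{capacity}(2) the set \eqref{nonescape} formed with $T$ is null, which gives (2).
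\end{proof}

\begin{proof}[Proof of Theorem \ref{integral}]
Write $\alpha_t=\alpha(h_tx)$ and $N(s,t)=N_x(h_s,h_t)$. By Lemma \ref{counting}(1), $\alpha_s\asymp\alpha_t$ when $|s-t|\le1$. So \eqref{test} is equivalent to $\sum_{k\in\Z}1/\alpha_k=\infty$.

The set $\Omega_r(\{h_t:k\le t\le k+1\})$ lies in $\Omega_{r'}(\{h_k\})$ for some $r'$ independent of $k$, and so has measure $\ll_r1/\alpha_k$. If the series converges, almost every grid escapes by the Borel--Cantelli lemma.

Suppose that the series diverges, say over $k>0$. From now on $s$ and $t$ are integers. We claim that there is a constant $c$ such that, for every $s$,
\begin{equation}\label{rowsum}
\sum_{t:\ \alpha_t\ge\alpha_s,\ N(s,t)>1}\frac{N(s,t)}{\alpha_t}\le c.
\end{equation}
By symmetry it is enough to treat $t\ge s$. Let $Q_t=\prod_i[-e^{w_it},e^{w_it}]$, so that $N(s,t)=\#(x^*\cap Q_s\cap Q_t)$. This number is nonincreasing in $t\ge s$. Hence, for $j\ge0$,
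$$J_j=\{t\ge s:N(s,t)>1,\ 2^{-j-1}\alpha_s<N(s,t)\le2^{-j}\alpha_s\}$$
is an interval of integers. For $t\in J_j$ let $\ell\ge0$ be the largest integer such that both $t-\ell$ and $t+\ell$ lie in $J_j$. With $\kappa=\min|w_i|>0$, we have $e^{\kappa\ell}(Q_s\cap Q_{t+\ell})\subset Q_t$. Lemma \ref{counting}(2) gives
$$\alpha_t\ge\tfrac14e^{\kappa\ell}N(s,t+\ell)\ge\tfrac18e^{\kappa\ell}N(s,t).$$
So the term of \eqref{rowsum} indexed by $t$ is at most
$$\min(2^{-j},8e^{-\kappa\ell})\le3\cdot2^{-j/2}e^{-\kappa\ell/2}.$$
Each pair $(j,\ell)$ arises from at most two values of $t$, and \eqref{rowsum} follows.

Given $k_0$, choose $k_1$ with $W=\sum_{k=k_0}^{k_1}1/\alpha_k\ge1$, and put $\nu(h_k)=1/(W\alpha_k)$ for $k_0\le k\le k_1$. The pairs with $N(s,t)=1$ contribute at most $1$ to the energy. By \eqref{rowsum},
$$I_x(\nu)\le1+\frac2{W^2}\sum_{s=k_0}^{k_1}\frac c{\alpha_s}\le1+2c.$$
As $k_0$ is arbitrary, $\sigma=(\operatorname{sign}w_i)_i$ is active. Since $E_\sigma^++E_\sigma^-=\R^d$, Theorem \ref{main} gives $S_T(y)=\R^d$ for almost every $y$.
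\end{proof}

\end{document}
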